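# A short proof of Neumann boundary controllability for the Korteweg–de Vries equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Caicedo, Capistrano-Filho and Zhang determined the lengths for which the linearized KdV equation with Neumann boundary conditions is exactly controllable by one boundary input. They deduced local exact controllability of the nonlinear equation. We give a short, self-contained proof of both results. It uses one weighted energy identity, a reflection and the Fredholm alternative. It needs no adjoint system, observability inequality, integral transform or fractional Sobolev space.

## 1. Introduction

Let $L,T>0$ and $\beta\in\mathbb R$, and put $a=1+\beta$. On $(0,L)\times(0,T)$ consider the control system

$$u_t+u_x+uu_x+u_{xxx}=0,\qquad u_{xx}(0,t)=u_{xx}(L,t)=0,\quad u_x(L,t)=h(t),\tag{1}$$

and its linearization at the constant state $\beta$,

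$$u_t+au_x+u_{xxx}=0,\qquad u_{xx}(0,t)=u_{xx}(L,t)=0,\quad u_x(L,t)=h(t).\tag{2}$$

Write $X=L^2(0,L)$, with norm $\|\cdot\|$ and inner product $(\cdot,\cdot)$. Write $H^k=H^k(0,L)$ and $Z_T=C([0,T];X)\cap L^2(0,T;H^1)$. For $\beta\ne-1$ let

$$\mathcal R_\beta=\Big\{\frac{2\pi}{\sqrt{3a}}\sqrt{k^2+kl+l^2}:k,l\in\mathbb N^*\Big\}\cup\Big\{\frac{k\pi}{\sqrt a}:k\in\mathbb N^*\Big\}.$$

When $\beta<-1$ this set contains no real length. System (2) is *exactly controllable in time $T$* if any $u_0\in X$ can be steered to any $u_T\in X$ by some $h\in L^2(0,T)$.

**Theorem 1.** *For each $T>0$, system (2) is exactly controllable in time $T$ if and only if $\beta\neq-1$ and $L\notin\mathcal R_\beta$.*

**Theorem 2.** *Let $T>0$, $\beta\ne-1$ and $L\notin\mathcal R_\beta$. There is $\delta>0$ with the following property. If $\|u_0-\beta\|+\|u_T-\beta\|\le\delta$, then for some $h\in L^2(0,T)$ system (1) has a unique solution $u\in Z_T$ with $u(0)=u_0$, and this solution satisfies $u(T)=u_T$.*

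### Previous work

These are the two main results of Caicedo, Capistrano-Filho and Zhang [1, Theorems 1.1 and 1.2]. We refer throughout to the arXiv version, and do not treat its further results on other control configurations. The proof in [1] follows Rosier [9], who discovered critical lengths for the boundary conditions $u(0,t)=u(L,t)=0$.

The added difficulty in (2) is that the $L^2$ energy has boundary terms of both signs. In [1] they are controlled by sharp trace estimates in $H^{\pm1/3}(0,T)$. The later papers [2, 3] rely on the same kind of trace theory, and I know of no other proof of Theorems 1 and 2. The abstract theorem of Duprez and Olive [4] can replace the compactness–uniqueness step of [1]. It still requires the well-posedness theory, an observability estimate with compact remainder, and the adjoint eigenvalue analysis.

### What is new

The statements are those of [1]. The contribution is a simpler proof, which replaces each stage of the linear theory.

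| Stage | In [1] | Here |
|---|---|---|
| Well-posedness | Laplace transform, asymptotics of determinant ratios, and the sharp smoothing estimates of Kenig, Ponce and Vega | One energy identity |
| Adjoint system | Sharp trace estimates by a separate fixed point argument, then a multiplier estimate | Not used |
| Reduction to an ODE | Duality, Aubin–Lions compactness, and observability by contradiction | The explicit inclusion (10), then linear algebra |
| Critical lengths | Fourier transform and the Paley–Wiener theorem | Testing one relation on exponentials |

Several ideas are classical. The weighted multiplier goes back to Kato [6] and was used on an interval in [9]. Combining smoothing with reversibility to obtain a Fredholm equation is the idea of Littman and Taylor [7], used for KdV with three boundary controls by Zhang [10]. Here it is applied on the interval itself, so it needs only one control. Proposition 5 is a form of the Hautus test [5]. The use of a nested family of spaces that must be constant on some time interval, the arithmetic of the roots, and the final contraction argument are as in [9].

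### Tools

Besides Rellich's theorem, Gronwall's lemma, the open mapping theorem and the contraction principle, we use three textbook facts. Let $Pv=-v'''-av'$.

**(A) Linear ODEs.** A function $v\in X$ lies in $H^3$ if and only if $Pv\in X$, and $\|v\|+\|Pv\|$ is an equivalent norm on $H^3$. For $\lambda\in\mathbb C$, the map $P-\lambda:H^3\to X$ is onto. Its kernel $K_\lambda$ is three-dimensional and is parametrized by $(v(0),v'(0),v''(0))$.

**(B) Semigroups** [8, §§1.4, 4.2]. Let $A$ be densely defined in a Hilbert space. Suppose $A-\omega$ is dissipative and $A-\lambda$ is onto for some $\lambda>\omega$. Then $A$ generates a $C_0$-semigroup. If $w_0$ is in the domain of $A$ and $g$ is $C^1$, then $w'=Aw+g$, $w(0)=w_0$ has a $C^1$ solution with values in that domain.

**(C) Fredholm alternative.** If $K$ is a compact operator on $X$, the range of $I-K$ is closed and has finite codimension.

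In Sections 2–4 functions are complex-valued. Since $P$ has real coefficients, taking real and imaginary parts shows that real and complex controllability are equivalent.

## 2. Solutions and the energy estimate

Let
$$D=\{v\in H^3: v''(0)=v''(L)=0\},$$
with the $H^3$ norm. We add a source term to (2), so that the equation is $u_t=Pu+f$.

A *solution with data* $(u_0,h,f)\in X\times L^2(0,T)\times L^1(0,T;X)$ is a function $u\in C([0,T];X)$ such that $U(t)=\int_0^tu(s)\,ds$ satisfies, for all $t\in[0,T]$,

$$U(t)\in D,\qquad u(t)=u_0+PU(t)+\int_0^tf,\qquad U_x(L,t)=\int_0^th.\tag{3}$$

This is just the distributional meaning of the problem. Indeed, if $u\in C([0,T];X)$ satisfies the equation in distributions, then $U\in C([0,T];H^3)$ by (A), and the boundary values of $u_x$ and $u_{xx}$ are the time derivatives of those of $U_x$ and $U_{xx}$.

By (3), solutions can be restricted, translated in time and concatenated. By (3) and (A), if solutions converge in $C([0,T];X)$ and their data converge, the limit is a solution with the limiting data. We call a solution *classical* if it lies in $C^1([0,T];X)\cap C([0,T];D)$.

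**Lemma 3.** *For all data there is exactly one solution. It lies in $Z_T$, and*

$$\|u\|_{Z_T}\le C_T\big(\|u_0\|+\|h\|_{L^2(0,T)}+\|f\|_{L^1(0,T;X)}\big),\tag{4}$$

*with $C_T$ nondecreasing in $T$. For classical solutions, $\|u_x(0,\cdot)\|_{L^2(0,T)}$ obeys the same bound. If $u_0\in D$, $h\equiv u_0'(L)$ and $f=0$, the solution is classical.*

*Proof.* Let $q(x)=1+x$. For $v\in D$, integration by parts gives

$$2\operatorname{Re}(Pv,qv)=-3\|v'\|^2+a\|v\|^2+\Big[q|v'|^2+2\operatorname{Re}(v'\bar v)-aq|v|^2\Big]_0^L.\tag{5}$$

By Young's inequality the bracket is at most $(2+L)|v'(L)|^2-\frac12|v'(0)|^2+C\|v\|_\infty^2$. Here and below $C$ depends only on $a$ and $L$. We also have the elementary bound

$$\|v\|_\infty^2\le L^{-1}\|v\|^2+2\|v\|\,\|v'\|.\tag{6}$$

So the term $-3\|v'\|^2$ absorbs the boundary values of $v$, whatever their signs:

$$2\operatorname{Re}(Pv,qv)+\|v'\|^2+\tfrac12|v'(0)|^2\le C\big(\|v\|^2+|v'(L)|^2\big).\tag{7}$$

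*Estimates.* For a classical solution put $E(t)=(u(t),qu(t))$ and $m=\max_t\|u(t)\|$. By (7),
$$E'+\|u_x\|^2+\tfrac12|u_x(0,t)|^2\le C\big(E+|h|^2+m\|f\|\big).$$
Gronwall's lemma gives
$$m^2+\int_0^T\big(\|u_x\|^2+|u_x(0,t)|^2\big)dt\le Ce^{CT}\big(\|u_0\|^2+\|h\|_{L^2(0,T)}^2+m\|f\|_{L^1(0,T;X)}\big).$$
Young's inequality applied to the last term proves both bounds for classical solutions.

*Uniqueness.* If $u$ is a solution with zero data, then $U$ is a classical solution with zero data, by (3) and (A). Hence $U=0$ and $u=0$.

*Existence.* Let $A$ be the restriction of $P$ to $D_0=\{v\in D:v'(L)=0\}$. By (7), for large $\omega$ the operator $A-\omega$ is dissipative for the equivalent inner product $(v,qw)$. Thus $A-\lambda$ is injective for $\lambda>\omega$. This says that $v\mapsto(v''(0),v''(L),v'(L))$ is injective from $K_\lambda$ to $\mathbb C^3$, hence bijective. By (A), $A-\lambda$ is therefore onto. By (B), $A$ generates a $C_0$-semigroup $S(t)$.

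Now let $u_0\in D$, $h\in C^2([0,T])$ with $h(0)=u_0'(L)$, and $f\in C^1([0,T];X)$. The substitution $u=w+xh(t)$ turns the problem into
$$w_t=Aw+f-ah-xh',\qquad w(0)=u_0-xh(0)\in D_0,$$
so (B) gives a classical solution. This covers the last assertion of the lemma. Such data are dense, since they include all $u_0\in C_c^\infty(0,L)$, $h\in C_c^\infty(0,T)$ and $f\in C^1([0,T];X)$. Passing to the limit using (4) gives existence and (4) in general. ∎

In particular, the solution with data $(u_0,0,0)$ is $S(t)u_0$.

## 3. The reachable space

In this section $f=0$. Let $Y_t\subset X$ be the linear space of states reachable from $0$ in time $t$. Exact controllability in time $T$ means $Y_T=X$. By waiting at $0$, and by concatenating solutions, we get

$$Y_s\subset Y_t\quad\text{for } s\le t,\tag{8}$$

$$u(0)\in Y_s\ \Longrightarrow\ u(\tau)\in Y_{s+\tau}\quad\text{for every solution }u.\tag{9}$$

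**Lemma 4.** *For every $t>0$, the space $Y_t$ is closed and has finite codimension.*

*Proof.* First, $S(t)$ is compact. If $(v_n)$ is bounded in $X$, then (4) and Fatou's lemma give
$$\int_0^t\liminf_n\|S(s)v_n\|_{H^1}^2\,ds<\infty .$$
So for some $s\in(0,t)$ a subsequence of $S(s)v_n$ is bounded in $H^1$. By Rellich's theorem a further subsequence converges in $X$. Along it, $S(t)v_n=S(t-s)S(s)v_n$ converges too.

Next let $(Jv)(x)=v(L-x)$, so that $J^2=I$, $JD=D$ and $PJ=-JP$. For $v\in X$ and $0\le\tau\le t$ put
$$w(\tau)=S(\tau)Jv,\qquad u(\tau)=Jw(t-\tau).$$
If $Jv\in D_0$, then $u$ is a classical solution with control $h(\tau)=-w_x(0,t-\tau)$. This control is linear in $v$, and $\|h\|_{L^2(0,t)}\le C_t\|v\|$ by Lemma 3. By density, for every $v\in X$ the function $u$ is a solution with some control in $L^2(0,t)$.

This solution runs from $JS(t)Jv$ to $v$. Subtracting the uncontrolled solution with the same initial state, we obtain

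$$v-(S(t)J)^2v\in Y_t\qquad\text{for all }v\in X.\tag{10}$$

By (C), $Y_t$ contains a closed subspace of finite codimension. Hence $Y_t$ is itself closed and of finite codimension. ∎

**Proposition 5.** *$Y_T=X$ if and only if $(P-\lambda)D=X$ for every $\lambda\in\mathbb C$.*

*Proof.* Let $u$ be a solution with $u(0)=0$, and let $\lambda\in\mathbb C$. Its primitive $U$ lies in $C([0,T];D)$ and satisfies $U_t=PU$, $U(0)=0$. Integrating the derivative of $e^{\lambda(T-t)}U(t)$ gives
$$U(T)=(P-\lambda)\int_0^Te^{\lambda(T-t)}U(t)\,dt\in(P-\lambda)D .$$
Hence $u(T)=(P-\lambda)U(T)+\lambda U(T)\in(P-\lambda)D$. So $Y_T\subset(P-\lambda)D$, and the condition is necessary.

Conversely, assume the condition. The codimension of $Y_t$ is an integer, so it takes the same value at two times $0<s<s'\le T$. By (8), $Y_t$ is one and the same space $Y$ for all $t\in[s,s']$.

Let $v\in D\cap Y$. By Lemma 3 there is a classical solution $u$ with $u(0)=v$. By (9), $u(\tau)\in Y$ for $0\le\tau\le s'-s$. Since $Y$ is closed, $Pv=u_t(0)\in Y$. Thus
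$$P(D\cap Y)\subset Y .$$

Let $Q:X\to X/Y$ be the quotient map. Since $D$ is dense and $X/Y$ is finite-dimensional, $QD=X/Y$. By the inclusion just proved, the formula $MQv=QPv$, for $v\in D$, defines a linear map $M$ on $X/Y$. For every $\lambda\in\mathbb C$,
$$(M-\lambda)(X/Y)=Q(P-\lambda)D=X/Y.$$
So $M$ is a linear map on a finite-dimensional complex space with no eigenvalue. Therefore $X/Y=\{0\}$, and $X=Y\subset Y_T$. ∎

## 4. The critical lengths: proof of Theorem 1

By (A), $(P-\lambda)D=X$ if and only if $D+K_\lambda=H^3$. By the definition of $D$, this holds if and only if $v\mapsto(v''(0),v''(L))$ maps $K_\lambda$ onto $\mathbb C^2$. The functional $v\mapsto v''(0)$ is not zero on $K_\lambda$. So, by Proposition 5, controllability fails exactly when there are $\lambda,c\in\mathbb C$ such that

$$v''(L)=c\,v''(0)\quad\text{for every solution of }v'''+av'+\lambda v=0.\tag{11}$$

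**The case $\lambda=0$.** If $a=0$, then $v''$ is constant and (11) holds for every $L$. If $a\ne0$, the solutions are spanned by $1,e^{zx},e^{-zx}$, where $z^2=-a$. Then (11) holds for some $c$ if and only if $e^{zL}=e^{-zL}$. Altogether, this case occurs exactly when

$$aL^2=k^2\pi^2\quad\text{for some integer }k\ge0.\tag{12}$$

**The case $\lambda\ne0$.** Assume (11). The roots $z_1,z_2,z_3$ of $z^3+az+\lambda$ are nonzero. They are also simple: a multiple root $z$ would give the solution $v=(x-2/z)e^{zx}$, and $v''=z^2xe^{zx}$ violates (11).

Taking $v=e^{z_jx}$ in (11) gives $e^{z_jL}=c$ for each $j$. So, after reordering the roots,

$$z_2-z_1=\frac{2\pi ik}{L},\qquad z_3-z_2=\frac{2\pi il}{L},\qquad z_1+z_2+z_3=0\tag{13}$$

with integers $k,l\ge1$. Any three numbers with sum zero satisfy $\sum_{i<j}(z_i-z_j)^2=-6\sum_{i<j}z_iz_j$. Here $\sum_{i<j}z_iz_j=a$, so

$$aL^2=\frac{4\pi^2}{3}(k^2+kl+l^2)\quad\text{for some integers }k,l\ge1.\tag{14}$$

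Conversely, suppose (14) holds, and define $z_1,z_2,z_3$ by (13). By the same identity they are the three distinct roots of $z^3+az+\lambda$ with $\lambda=-z_1z_2z_3$. The numbers $e^{z_jL}$ coincide, so (11) holds, whether or not this $\lambda$ is zero.

Hence controllability fails exactly when (12) or (14) holds, that is, when $\beta=-1$ or $L\in\mathcal R_\beta$. ∎

## 5. The nonlinear equation: proof of Theorem 2

Functions are now real-valued. For a time interval $I$ write $|y|_I=\|y\|_{L^2(I;H^1)}$. The identity $yy_x-zz_x=(y-z)y_x+z(y-z)_x$, the bound (6) and the Cauchy–Schwarz inequality give

$$\|yy_x-zz_x\|_{L^1(I;X)}\le C\big(|y|_I+|z|_I\big)\,|y-z|_I .\tag{15}$$

Put $y=u-\beta$, $y_0=u_0-\beta$ and $y_T=u_T-\beta$. A function $u\in Z_T$ solves (1) with $u(0)=u_0$ precisely when $y$ is a solution, in the sense of (3), with data $(y_0,h,-yy_x)$.

*Existence.* By Theorem 1 and (4), the map sending $h$ to the final state of the solution with data $(0,h,0)$ is a bounded surjection $L^2(0,T)\to X$. Inverting it on the orthogonal complement of its kernel gives a bounded right inverse $\Psi$.

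For $y\in Z_T$, let $w$ be the solution with data $(y_0,0,-yy_x)$, and let $\Gamma y$ be the solution with data
$$\big(y_0,\ \Psi(y_T-w(T)),\ -yy_x\big).$$
Then $\Gamma y$ starts at $y_0$ and ends at $y_T$. By (4) and (15) there is $N>0$, depending only on $a,L,T$, such that whenever $\|y_0\|+\|y_T\|\le\delta$,
$$\|\Gamma y\|_{Z_T}\le N\big(\delta+\|y\|_{Z_T}^2\big),\qquad \|\Gamma y-\Gamma z\|_{Z_T}\le N\big(\|y\|_{Z_T}+\|z\|_{Z_T}\big)\|y-z\|_{Z_T}.$$
Take $r=1/(4N)$ and $\delta=r/(2N)$. Then $\Gamma$ maps the ball $\{\|y\|_{Z_T}\le r\}$ into itself and is $\frac12$-Lipschitz there. Its fixed point gives the required solution and control.

*Uniqueness in all of $Z_T$.* Let $\beta+y$ and $\beta+z$ be solutions of (1) in $Z_T$ with the same initial state and control. Let $t_0$ be the largest time such that $y=z$ on $[0,t_0]$, and suppose $t_0<T$. On $I=[t_0,t_0+\varepsilon]\subset[0,T]$, (4) and (15) give
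$$|y-z|_I\le C\,C_T\big(|y|_I+|z|_I\big)\,|y-z|_I .$$
Since $|y|_I+|z|_I\to0$ as $\varepsilon\to0$, we get $y=z$ on $I$ for small $\varepsilon$. This contradicts the choice of $t_0$. ∎
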